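Claude

*Autonomous unpublished manuscript*

*Type of the Paper: Article*

# Complexity Analysis of the Trends and Cycles Extracted from Noise

**Abstract:** Environmental time series are often split by Singular System Analysis (SSA) into trend, seasonal cycle and residual, and the parts are then classified by ordinal pattern statistics. For catchment data, Lange and Hauhs found that trend and cycle appear deterministic, and that removing them has little effect on several complexity metrics. We derive limit laws for this procedure and prove that pure noise produces both findings. For a large class of short-memory linear processes, Gaussian or not, the leading SSA components come in nearly degenerate pairs. Each has asymptotically the ordinal distribution of an exact sinusoid, supported on at most $4D-6$ of the $D!$ patterns. For fractional Brownian motion, every fixed group of leading components retains only the two monotone patterns, while holding a non-vanishing share of the variance. In both cases the residual has the limiting ordinal distribution of the input. Low ordinal complexity of an SSA component is therefore no evidence of determinism in the data.

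**Keywords:** time series; ordinal patterns; Singular System Analysis; permutation entropy; permutation complexity; missing patterns; random Hankel matrices; fractional Brownian motion

## 1. Introduction

Monitoring records from ecosystems mix slow change, annual cycles and irregular fluctuations. SSA, also called Singular Spectrum Analysis [2], separates these parts without a parametric model. Ordinal patterns [3] then place each part in the entropy-complexity plane [4], where deterministic and stochastic signals are expected to occupy different regions.

Lange and Hauhs [1] applied this procedure to 18 series from the Bramke catchments. Two findings are central to their study. First, the trend and annual components are classified as deterministic: their entropy is low, and around 100 of the 120 patterns of length five are missing. Second, some metrics hardly react when these components are removed, although the components can hold more than 90% of the variance. The reference processes in that study are unfiltered noises, which leaves open what the whole procedure returns when its input is noise.

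That filtering can create cycles has been known since Slutsky [5]. Allen and Smith [6], and Paluš and Novotná [7], test SSA modes against simulated noise. Dávalos et al. [8] quantified the effect of a fixed linear filter on permutation entropy. Closest to our question, Jabloun et al. [9] calculated the permutation entropy of sinusoids and argued, with simulations, that the entropy of data-driven components largely reflects their frequency. For independent entries, Sen and Virág [10] and Onatski [11] found the asymptotic norm of random Toeplitz and Hankel matrices. Spurious principal components of integrated panel data are studied in [12].

To our knowledge, no limit law for the ordinal patterns of SSA components of noise has been proved. The difficulty is that the filter is selected by the series to which it is applied. In addition, ordinal patterns depend on differences between neighbouring values, which closeness in mean square does not control. We obtain such laws for every pattern length and every fixed rank, with the long windows recommended in [1].

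## 2. Materials and Methods

### 2.1 Singular System Analysis

Let $x_0,\dots,x_{N-1}$ be a series, $L$ the window length, and $K=N-L+1$. Throughout, $N\to\infty$ and $L/N\to\gamma\in(0,1)$. The trajectory matrix $X=(x_{i+k})_{0\le i<L,\,0\le k<K}$ has singular values $\sigma_1\ge\sigma_2\ge\cdots$ and unit singular vectors $u_j,v_j$. Averaging $\sigma_ju_jv_j^T$ over antidiagonals gives the component

$$y^{(j)}_t=\frac{\sigma_j\,(u_j*v_j)_t}{w_t},\qquad w_t=\min(t+1,L,K,N-t),\tag{1}$$

where $*$ denotes convolution. For a finite set $J$ of ranks, put $y^J=\sum_{j\in J}y^{(j)}$. Its variance share is $\sum_{j\in J}\sigma_j^2/\sum_j\sigma_j^2$. The frequency $\theta_j\in[0,\pi]$ of a component is defined by

$$\cos\theta_j=\tfrac12\Big(\sum_i u_{j,i}u_{j,i+1}+\sum_k v_{j,k}v_{j,k+1}\Big).\tag{2}$$

### 2.2 Reference processes

By *short-memory noise* we mean $x_t=\sum_kc_k\eta_{t-k}$ under the following assumptions:

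- The $\eta_k$ are i.i.d. with a continuous distribution, mean zero, unit variance and finite third absolute moment.
- The coefficients satisfy $\sum|c_k|<\infty$.
- The spectrum $f(\omega)=|\sum c_ke^{-ik\omega}|^2$ has no zero.

This includes white noise and all stationary invertible ARMA processes with such innovations.

Our second reference process is fractional Brownian motion (fBm) with any Hurst exponent $h\in(0,1)$. It corresponds to power-law noise with exponent $k=2h+1$.

### 2.3 Ordinal patterns and the sinusoid law

Fix $D\ge3$. Let $P(y)$ be the empirical distribution of the orderings of $(y_t,\dots,y_{t+D-1})$, with ties broken by time. The normalized permutation entropy $H$ is the Shannon entropy of $P$ divided by $\log D!$. The permutation complexity $C$ is $H$ times the normalized Jensen-Shannon divergence of $P$ from the uniform distribution.

Let $P_\theta$ be the law of the ordering of $(\cos(\phi+i\theta))_{0\le i<D}$ for a uniform phase $\phi$. We have

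$$\cos(\phi+i\theta)-\cos(\phi+k\theta)=2\sin\frac{(k-i)\theta}{2}\,\sin\Big(\phi+\frac{(i+k)\theta}{2}\Big).\tag{3}$$

Hence the ordering changes only at the *cut points* $\phi\equiv-n\theta/2\pmod\pi$, $1\le n\le 2D-3$. Each pattern corresponds to an intersection of half-circles, which is a single arc. Thus $P_\theta$ charges at most $4D-6$ patterns. If $0<(D-2)\theta<\pi$, its nonzero probabilities are

$$\frac{\theta}{4\pi}\quad(4D-8\text{ patterns}),\qquad \frac12-\frac{(D-2)\theta}{2\pi}\quad(\text{each monotone pattern}).\tag{4}$$

## 3. Results

"With high probability" (w.h.p.) means with probability tending to one. Define

$$\kappa=\sup\{\|a*b\|_2:\ \|a\|_2=\|b\|_2=1,\ \operatorname{supp}a\subset[0,\gamma],\ \operatorname{supp}b\subset[0,1-\gamma]\}.$$

Up to scaling, this is the constant of [10,11].

### 3.1 Cycles extracted from short-memory noise

**Theorem 1.** *Let $x$ be short-memory noise and fix $j$.*

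*(a) In probability, $\|P(y^{(j)})-P_{\theta_j}\|_1\to0$ and $f(\theta_j)\to\max f$.*

*(b) In probability, $\sigma_j/\sqrt{N\log N}\to\kappa\sqrt{\max f}$.*

*(c) If $j$ is odd, there is $c>0$ such that $\sigma_j-\sigma_{j+1}\le N^{1/2-c}$ w.h.p. Moreover, $\|P(y^{(j)}+y^{(j+1)})-P_{\theta_j}\|_1\to0$ in probability.*

The proof is in Appendix A. By (c), even white noise produces the pairs of nearly equal eigenvalues by which periodic components are usually recognized. A real cycle has the same ordinal limit.

**Proposition 1.** *Let $x_t=s_t+x'_t$, where $s_t=A\cos(\theta t+\phi)$, $A\neq0$, $\theta/\pi$ is irrational, and $x'$ is short-memory noise. Then $P(y^{\{1,2\}})\to P_\theta$ in probability.*

*Proof.* The trajectory matrix $X_s$ of $s$ has rank two. The best rank-two approximation of $X$ therefore differs from $X_s$ by at most $2\|X-X_s\|$ in operator norm, and by at most $4\|X-X_s\|$ in Frobenius norm. Antidiagonal averaging is an orthogonal projection, so Theorem 1(b) gives

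$$\sum_t w_t\big(y^{\{1,2\}}_t-s_t\big)^2=O_P(N\log N).$$

Thus $y^{\{1,2\}}_t-s_t$ is small outside a vanishing fraction of times. Equidistribution of $\theta t$ and (3) finish the proof. ∎

### 3.2 Trends extracted from fractional Brownian motion

**Theorem 2.** *Let $x$ be fBm and let $J$ be a fixed nonempty finite set of ranks. Then $P(y^J)$ converges in distribution to a random law supported on the two monotone patterns. The variance share of $y^J$ converges in distribution to a strictly positive random variable. For $J=\{1,\dots,r\}$, this variable tends to one as $r\to\infty$.*

The proof is in Appendix B.

### 3.3 The residual

**Theorem 3.** *For either reference process and any fixed finite $J$, $\|P(x-y^J)-P(x)\|_1\to0$ in probability.*

*Proof.* The increments of $y^J$ tend to zero outside a vanishing fraction of times. For short-memory noise, this follows from $|y_t^{(j)}|\le\sigma_j/w_t$ and Theorem 1(b). For fBm, Appendix B.2 shows that they are $O_P(N^{h-1})$ at most times.

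The increments of $x$ are stationary and ergodic, and ties have probability zero. So the fraction of windows containing two values less than $\varepsilon$ apart converges to a number that vanishes as $\varepsilon\to0$. Almost all other windows keep their pattern. ∎

### 3.4 Entropy-complexity plane and missing patterns

Permutation entropy, permutation complexity, Fisher information, and the Rényi and Tsallis versions of fixed positive order are continuous functions of $P$. The theorems therefore determine their asymptotic behaviour.

Suppose $f$ has a unique maximum on $[0,\pi]$, at $\theta_*$. However shallow this maximum is, $\theta_j\to\theta_*$. Table 1 lists the resulting values for the setting of [1], where $D=5$ and one year at biweekly sampling corresponds to $\theta\approx0.2408$.

**Table 1.** Limits for the leading components at $D=5$, evaluated from (4) and the theorems.

| Input | Patterns with positive frequency | $H$ | $C$ |
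|---|---|---|---|
| Annual sinusoid plus noise (leading pair) | 14 | 0.343 | 0.283 |
| Noise with $\theta_*$ at the annual frequency | 14 | 0.343 | 0.283 |
| White noise | at most 14 | at most 0.552 | set by $\theta_j$ |
| AR(1) noise with positive coefficient | 2 | 0.145 | 0.141 |
| fBm | at most 2 | at most 0.145 | random |

A pattern of vanishing frequency may still occur occasionally. The number of patterns that never occur can also be bounded.

**Corollary 1.** *Let $D=5$, $0<\theta_*<\pi/3$ and $0<\tau<1/2$. For each component or pair in Theorem 1, w.h.p. between 94 and 106 patterns are missing from the time range $[\tau N,(1-\tau)N]$.*

*Proof.* By Lemma 5 below, all windows in this range are, up to a positive factor, uniformly close to windows of a sinusoid of frequency $\theta_*$. Its 14 cut points are distinct. At the six with $n=3,4,5$, two comparisons in (3) change together, so a small perturbation can produce two further patterns at each. At the other eight, only one comparison changes. Hence at most 26 patterns occur. The 14 patterns of $P_{\theta_*}$ all occur, by Appendix A.6. ∎

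## 4. Discussion

### 4.1 Trend and Seasonality

Our results do not suggest that the annual cycles or the sulfate decline at Bramke are spurious. Both have independent physical support. The results show that the ordinal signature of these components would also be obtained from noise.

Explained variance is informative against short-memory noise, since a leading noise component has a share of order $(\log N)/N$. Against fBm, Theorem 2 shows that a large share is not decisive either.

### 4.2 Complexity

For the cycles considered here, the limiting ordinal distribution depends only on the frequency. The count of around 100 missing patterns reported in [1] agrees with the range in Corollary 1, which holds for inputs containing no deterministic part.

Theorems 2 and 3 also reproduce the contrast between variance and complexity. For fBm, one can remove components carrying an arbitrarily large share of the variance and leave the limiting ordinal metrics unchanged.

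### 4.3 Summary

An SSA component should be compared with the corresponding SSA component of the reference noise. We have determined the ordinal limit of that reference for short-memory noise and for fBm.

The statements are asymptotic, and we make no claim about their numerical accuracy at $N=860$. Power-law noise with $0<k\le1$, windows $L=o(N)$, and the effect of gap filling are not covered.

## Appendix A. Proof of Theorem 1

### A.1 Notation and Gaussian comparison

Normalize $\max f=1$. Sequences are extended by zero, and $\hat g(\omega)=\sum g_te^{-i\omega t}$. Integrals and measures on the circle refer to $d\omega/2\pi$. Put $\ell=\sqrt{\log N}$ and $\Lambda=\sup|\hat x|$, so that $\sigma_1\le\Lambda$. From here on, $C$ denotes constants. Let $z$ be a Gaussian series with the covariance of $x$, independent of $x$.

The matrix $W=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$ has leading eigenvalues $\sigma_j$ and eigenvectors $\psi_j=(u_j,v_j)/\sqrt2$. For $\varphi=(p,q)$ and $\varphi'=(p',q')$, put

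$$g(\varphi,\varphi')=p*q'+p'*q,\qquad g(\varphi)=g(\varphi,\varphi),\qquad g_j=g(\psi_j)=u_j*v_j.$$

Then $\langle\varphi,W\varphi'\rangle=\langle x,g(\varphi,\varphi')\rangle$ and $\|g(\varphi,\varphi')\|_\infty\le\|\varphi\|\|\varphi'\|$.

The first lemma is a case of the Lindeberg method [13].

**Lemma 1.** *Let $A,A_0,\dots,A_{N-1}$ be Hermitian matrices of order polynomial in $N$, with $\|A_t\|\le C$. Put $\Psi(x)=\lambda_{\max}(A+\sum x_tA_t)$. Then, uniformly in $A$,*

$$\operatorname{Var}\Psi(x)=O(N),\qquad E\Psi(x)-E\Psi(z)=O(N^{1/3}\log N).$$

*Proof.* Write $\sum x_tA_t=\sum\eta_k\tilde A_k$. Then $\|\tilde A_k\|\le C$ and $\sum\|\tilde A_k\|\le CN$. The Efron-Stein inequality gives the variance bound.

Replace $\lambda_{\max}$ by $\beta^{-1}\log\operatorname{tr}e^{\beta(\cdot)}$, with error $O(\beta^{-1}\log N)$. Duhamel's formula and Hölder's inequality bound the $p$-th derivative of $\operatorname{tr}e^{M+sM'}$ in $s$ by $\|M'\|^p\operatorname{tr}e^{M+sM'}$. So the third derivative of the smoothed functional in $\eta_k$ is at most $C\beta^2\|\tilde A_k\|^3$. Replacing the innovations one at a time by Gaussians costs $O(\beta^2N)$. Take $\beta=N^{-1/3}$. ∎

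In particular, $\Psi(x)=E\Psi(z)+O_P(\sqrt N)$. The lemma applies to norms of linear images of $x$, by Hermitian dilation. It applies to their maxima and pairwise sums, by direct and Kronecker sums. It also applies to $\Phi_r=\sigma_1+\dots+\sigma_r$, which is the top eigenvalue of the $r$-th additive compound of $W$.

### A.2 Active frequencies

Fix $R\ge1$ and $0<\varepsilon<1/8$. Let $I(\omega)$ be the arc of half-length $(R+2)/N$ around the point of $(\pi/N)\mathbb Z$ nearest to $\omega$. Put

$$e(\omega)=\|\hat x\|_{L^2(I(\omega))},\qquad\mathcal A=\{\omega:e(\omega)\ge(1-\varepsilon)\ell\}.$$

**Lemma 2.** *W.h.p. the following hold.*

*(i) $\Lambda\le C\sqrt N\ell$ and $\max e\le(1+o(1))\ell$.*

*(ii) Two points of $\mathcal A\cap[0,\pi]$ are either within $(2R+8)/N$ of each other or at least $N^{-4\varepsilon}$ apart. Hence $|\mathcal A|=O(N^{-1+4\varepsilon})$.*

*(iii) $\mathcal A$ is at distance at least $N^{-4\varepsilon}$ from any prescribed finite set, and $f>1-4\varepsilon$ on $\mathcal A$.*

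*Proof.* By Lemma 1, applied also to $\sqrt Ne$, it suffices to bound expected maxima for $z$. By Bernstein's inequality, $\Lambda$ is at most twice the maximum of $|\hat x|$ over $8N$ equally spaced points. This gives the bound on $\Lambda$.

Let $\Omega=-\Omega$ be a union of at most four of the arcs. The variable $\|\hat z\|_{L^2(\Omega)}$ has mean $O(1)$ and is a 1-Lipschitz function of the Gaussian innovations. By Gaussian concentration, the expected maximum over $n$ such sets is at most $O(1)+\sqrt{2\log n}$.

The $O(1)$ arcs containing $0$ or $\pi$ have $e=O_P(1)$. For any other arc $I$, take $\Omega=I\cup-I$; then $e=\|\hat z\|_{L^2(\Omega)}/\sqrt2$. There are $O(N)$ arcs, which proves (i). Only $O(N^{1-4\varepsilon})$ arcs belong to points within $N^{-4\varepsilon}$ of a finite set. Since $\sqrt{1-4\varepsilon}<1-\varepsilon$, the first part of (iii) follows.

For two disjoint arcs in $(0,\pi)$, the sum $e+e'$ is at most $\|\hat z\|_{L^2(\Omega)}$, where $\Omega$ consists of both arcs and their mirror images. There are $O(N^{2-4\varepsilon})$ pairs within distance $N^{-4\varepsilon}$. Since $2\sqrt{1-2\varepsilon}<2(1-\varepsilon)$, (ii) follows.

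Finally, suppose $f(\omega)\le1-4\varepsilon$. A unit sequence with spectrum in $\Omega=I(\omega)\cup-I(\omega)$ has $\|\hat g\|_1=O(N^{-1/2})$. Truncation to $[0,N)$ convolves $\hat g$ with a Dirichlet kernel, and so leaves spectral mass $O(1/N)$ outside any fixed neighbourhood of $\Omega$. The squared Lipschitz constant is therefore at most $1-3\varepsilon$ for large $N$. As $\sqrt{1-3\varepsilon}<1-\varepsilon$, this completes (iii). ∎

### A.3 The leading singular values

**Lemma 3.** *For fixed $r$, $\sigma_r/(\sqrt N\ell)\to\kappa$ in probability.*

*Proof. Upper bound.* Fix $\nu>0$, and put $M=\lceil\nu N\rceil$ and $k=M^{-1/2}1_{[0,M)}$. The Fejér kernel $F=|\hat k|^2$ is at most $M$ and has integral one. Its mass outside $[-R/N,R/N]$ is at most $C/(\nu R)$.

Let $u\in\mathbb R^L$ and $v\in\mathbb R^K$ be unit vectors. Put $g=u*v$, $\mu=(|\hat u|^2+|\hat v|^2)/2$ and $m=F*\mu$. Insert $1=\int F(\xi-\omega)\,d\omega$ into Parseval's formula, and use $\|\hat g\|_1\le1$. This gives

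$$\langle x,g\rangle\le\int e(\omega)n(\omega)\,d\omega+\frac{C\Lambda}{\nu R},\qquad n(\omega)=\|F(\cdot-\omega)\hat g\|_{L^2(|\xi-\omega|\le R/N)}.\tag{A1}$$

Now $F(\xi)\hat g(\omega+\xi)=\hat p(\xi)\hat q(\xi)$, where $\hat p=\hat k\,\hat u(\omega+\cdot)$ and $\hat q=\overline{\hat k}\,\hat v(\omega+\cdot)$. These sequences satisfy $\|p\|\|q\|\le m(\omega)$. The step functions $\sqrt Np_{\lfloor Ns\rfloor}$ and $\sqrt Nq_{\lfloor Ns\rfloor}$ have supports of lengths at most $\gamma+2\nu$ and $1-\gamma+2\nu$. On $|\lambda|\le R$, their Fourier transforms equal $N^{-1/2}\hat p(\lambda/N)$ and $N^{-1/2}\hat q(\lambda/N)$ up to factors $1+o(1)$. Plancherel's theorem gives

$$n(\omega)\le(\kappa_\nu+o(1))\sqrt N\,m(\omega).\tag{A2}$$

Here $\kappa_\nu$ is the constant for the enlarged supports, and $\kappa_\nu\to\kappa$ as $\nu\to0$ by scaling. Since $\int m=1$, Lemma 2(i) yields $\sigma_1\le(\kappa+o(1))\sqrt N\ell$, on taking $\nu$ small and then $R$ large.

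*Lower bound.* Choose $r$ disjoint closed intervals in $(0,\pi)$ on which $f\ge1-\varepsilon$. Choose smooth real unit functions $a,b$, compactly supported in $(0,\gamma)$ and $(0,1-\gamma)$, with $\|a*b\|\ge\kappa-\varepsilon$. Put $p_\omega(t)=\sqrt{2/N}\,a(t/N)\cos\omega t$, and define $q_\omega$ likewise from $b$. Uniformly over the intervals,

$$(p_\omega*q_\omega)_t=(a*b)(t/N)\cos\omega t+o(1).$$

Take frequencies spaced by $(\log N)/N$. The variables $\langle z,p_\omega*q_\omega\rangle$ have variances at least $(1-\varepsilon-o(1))(\kappa-\varepsilon)^2N/2$ and covariances $o(N)$. By the Sudakov-Fernique inequality, their expected maximum in each interval is at least $(\sqrt{1-\varepsilon}\,(\kappa-\varepsilon)-o(1))\sqrt N\ell$.

Vectors from different intervals are asymptotically orthonormal. So the sum of the $r$ maxima is at most $(1+o(1))\Phi_r(z)$. Lemma 1 gives $\Phi_r(x)\ge r(\kappa-o(1))\sqrt N\ell$ w.h.p. Now use $\sigma_r\ge\Phi_r-(r-1)\sigma_1$. ∎

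This proves Theorem 1(b).

### A.4 An approximate recurrence

Fix $j$, and drop it from $\sigma,u,v,\psi,g,\theta$. Let $S$ be the shift.

**Lemma 4.** *There is $c>0$ such that, w.h.p., $d=(S+S^{-1}-2\cos\theta)g$ satisfies $\|d\|_2\le N^{1/2-c}$.*

*Proof. Step 1: the singular vectors are spread out.* Let $\mathcal X=(x_{i+k})_{i,k\in\mathbb Z}$, and let $\Pi_L$ denote restriction to $[0,L)$. Then $\sigma u=\Pi_L\mathcal Xv$ and $\sigma v=\Pi_K\mathcal Xu$, and $\mathcal Xv$ has transform $\hat x\,\overline{\hat v}$. By M. Riesz's theorem, the restrictions act on transforms in $L^{3/2}$ with norm at most an absolute constant $C_0$.

Put $\mathcal S=\{|\hat x|>\sigma/2C_0\}$ and $Q=\|\hat u\|_{3/2}+\|\hat v\|_{3/2}$. Splitting $\hat x$ along $\mathcal S$ and using Hölder's inequality gives

$$\sigma Q\le\tfrac12\sigma Q+2C_0\Lambda|\mathcal S|^{1/6}.$$

For fixed $c'>0$, the probability that $|\hat x(\omega)|>c'\sqrt N\ell$ is at most a negative power of $N$, uniformly in $\omega$. To see this, treat real and imaginary parts separately. Use the Berry-Esseen theorem when the variance exceeds $N^{3/4}$, and Chebyshev's inequality otherwise. By Markov's inequality and Lemma 3, $|\mathcal S|$ is w.h.p. at most a negative power of $N$. Hence, for some $c_0\in(0,1/3)$,

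$$\|\hat u\|_1+\|\hat v\|_1\le N^{-c_0}.$$

Define $T(p,q)=(\Pi_LSp,\Pi_KS^{-1}q)$. Since $\mathcal XS=S^{-1}\mathcal X$, only boundary terms contribute to $(W-\sigma)T\psi$. They involve $O(1)$ entries of $u,v,\mathcal Xu,\mathcal Xv$, and each has norm at most $\Lambda(\|\hat u\|_1+\|\hat v\|_1)$. The same holds for $T^T$. Thus

$$\|(W-\sigma)T\psi\|+\|(W-\sigma)T^T\psi\|\le CN^{1/2-c_0}\ell.\tag{A3}$$

*Step 2: near-maximizers are close to each other.* We use the perturbation argument for uniqueness of a Gaussian maximizer; see [14], and [15] for related bounds. By Ky Fan's principle, $\Phi_r$ is the maximum of $\langle x,g'\rangle$ over all $g'=\sum_{i\le r}g(\varphi_i)$ with orthonormal $\varphi_i$. It is attained at $g^*=g_1+\dots+g_r$.

Let $\mathcal E$ be the event that some such $g'$ has $\langle x,g^*-g'\rangle\le\delta$ and $\|g'-g^*\|>\rho$. Choose $g'$ measurably on $\mathcal E$, and put $s=\delta/\rho$. Then

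$$\Phi_r(x+sz)\ge\langle x+sz,g^*\rangle+1_{\mathcal E}\big(s\langle z,g'-g^*\rangle-\delta\big)_+.$$

Given $x\in\mathcal E$, the variable $\langle z,g'-g^*\rangle$ is a centred Gaussian with variance at least $\rho^2\min f$. Take expectations and apply Lemma 1, conditionally on $z$ for the left side. This gives

$$\delta\Pr(\mathcal E)\le C\big(\sqrt{1+s^2}-1\big)E\Phi_r(z)+CN^{1/3}\log N.\tag{A4}$$

Set $\delta=N^{1/2-c_0/2}$ and $\rho=N^{1/2-c_0/6}$. Since $E\Phi_r(z)=O(\sqrt N\ell)$, we get $\Pr(\mathcal E)\to0$.

Let $V$ be spanned by the eigenvectors of $W$ with eigenvalues within $\delta/2$ of $\sigma$. Suppose a unit vector $\varphi\in V$ lies in the span of $\psi_1,\dots,\psi_{j-1}$, or is orthogonal to $\psi_1,\dots,\psi_j$. Then

$$\|g(\varphi)-g_j\|\le\rho,\qquad\|g(\psi_j,\varphi)\|\le\rho.\tag{A5}$$

Indeed, take $r=j-1$ or $r=j$, respectively. One of $\varphi,\psi_j$ lies in the top $r$-dimensional eigenspace, and the other is orthogonal to it. Complete the former to an orthonormal basis of that space. Then replace it by the latter, or by $\varphi_\pm=(\psi_j\pm\varphi)/\sqrt2$. Each replacement loses at most $\delta$, and $g(\varphi_+)-g(\varphi_-)=2g(\psi_j,\varphi)$.

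*Step 3: the recurrence.* By (2), $\chi=(T+T^T-2\cos\theta)\psi$ is orthogonal to $\psi$, and $\|\chi\|\le4$. Convolution commutes with $S$, so $\|d-g(\psi,\chi)\|=O(1)$, the difference again consisting of boundary terms.

By (A3), the part of $\chi$ orthogonal to $V$ has norm $O(N^{-c_0/2}\ell)$. It contributes $O(N^{1/2-c_0/2}\ell)$ to $\|g(\psi,\chi)\|$. The part in $V$ contributes at most $8\rho$, by (A5). Take $c=c_0/7$. ∎

### A.5 One frequency and a non-vanishing envelope

Every subsequence has a further subsequence along which, almost surely, all the preceding estimates eventually hold. This can be arranged simultaneously for all ranks, integer $R$, rational $\varepsilon$, and finite sets of rational multiples of $\pi$. It suffices to argue deterministically along such a subsequence, passing to further ones when needed.

**Lemma 5.** *We have $f(\theta)\to1$, and $\theta$ is at distance $N^{-o(1)}$ from each rational multiple of $\pi$. There is $\theta_0=\theta+O(N^{-c/4})$ such that the mass of $\mu$ within $R/N$ of $\pm\theta_0$ tends to one, as $N\to\infty$ and then $R\to\infty$. Along a subsequence, uniformly in $t$,*

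$$g_t=\operatorname{Re}\big(e^{i\theta_0t}G(t/N)\big)+o(1),\tag{A6}$$

*where $G$ is continuous and has no zero in $(0,1)$.*

*Proof.* Take $\varepsilon<c/20$, and put $\mathcal B=\{\omega\in\mathcal A:|\cos\omega-\cos\theta|>N^{-c/2}\}$. Since $\hat d(\xi)=2(\cos\xi-\cos\theta)\hat g(\xi)$, Lemma 4 gives $n(\omega)\le CN^{3/2-c/2}$ on $\mathcal B$. By Lemma 2, the contribution of $\mathcal B$ to (A1) is $O(N^{1/2-c/2+4\varepsilon}\ell)=o(\sqrt N)$.

Write $\mathcal A'=\mathcal A\setminus\mathcal B$. Then (A1), (A2) and Lemma 3 give

$$\kappa\le\kappa_\nu\Big(1-\varepsilon\int_{\mathcal A'^c}m\Big)+\frac C{\nu R}+o(1).$$

Take $\nu$ small and then $R$ large. Then $m$ has arbitrarily little mass outside $\mathcal A'$. By the tail bound on $F$, $\mu$ has arbitrarily little mass farther than $R/N$ from $\mathcal A'$.

For $\omega,\theta\in[0,\pi]$ we have $|\cos\omega-\cos\theta|\ge2\sin^2((\omega-\theta)/2)$. So $\mathcal A'\cap[0,\pi]$ lies within $O(N^{-c/4})$ of $\theta$. By Lemma 2(ii), its diameter is $O(R/N)$. Let $\theta_0$ be one of its points, for one choice of parameters capturing more than half the mass. Any two such choices give overlapping windows, so the same $\theta_0$ serves for all of them. The claims about $\theta$ follow from Lemma 2(iii), because $\varepsilon$ is arbitrarily small.

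Let $a$ be a weak $L^2$ limit of $\sqrt{2N}\,u_{\lfloor Ns\rfloor}e^{-i\theta_0\lfloor Ns\rfloor}$, and define $b$ likewise from $v$. The supports are bounded, so $\sqrt{2/N}\,\hat u(\theta_0+\lambda/N)\to\hat a(\lambda)$ locally uniformly. The windows around $\theta_0$ and $-\theta_0$ are disjoint and carry equal mass. Hence $\|a\|=\|b\|=1$. Since $|\hat g|\le\mu$, Fourier inversion gives (A6) with $G=a*b$.

Apply the Cauchy-Schwarz inequality on the two windows, and bound $|\hat x|$ by $\Lambda$ elsewhere. With Lemma 2(i), this gives

$$\sigma=\langle x,g\rangle\le(\|a*b\|+o(1))\sqrt N\ell.$$

Thus $(a,b)$ attains $\kappa$. So does $(|a|,|b|)$, and $|G|=|a|*|b|$.

The Euler-Lagrange equation for $|a|$ reads $\kappa^2|a|=r_b*|a|$ on $[0,\gamma]$, where $r_b$ is the autocorrelation of $|b|$. This kernel is continuous, nonnegative, and positive near zero. So $|a|$ has a continuous version whose zero set is both open and closed in $[0,\gamma]$. That set is therefore empty. The same holds for $|b|$, and hence $|G|>0$ on $(0,1)$. ∎

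### A.6 Ordinal patterns

Let $g'$ be any sequence with $\|g'-g\|=O(N^{1/2-c})$. We show that $\|P(g'/w)-P_\theta\|_1\to0$. The case $g'=g$ proves Theorem 1(a).

Fix $\tau>0$, and cut $[\tau N,(1-\tau)N]$ into blocks of length $N_0=\lfloor N^{c/8}\rfloor$. Only $O(N^{1-c})$ times have $|d_t|+|g'_t-g_t|>N^{-c/2}$. All but a vanishing fraction of the blocks contain no such time.

Consider such a block, starting at $t_0$. Compare $g$ with the solution of the homogeneous recurrence that has the same first two values. Since $|\sin n\theta/\sin\theta|\le n$, the error is at most $N_0^2N^{-c/2}$. Also $w_t/w_{t_0}=1+O(N_0/N)$ and $|g_t|\le1$. Therefore, on the block,

$$w_{t_0}\,g'_t/w_t=A\cos(\theta t+\phi)+O(N^{-c/4}).$$

By (A6), the mean square of $g$ on the block is $|G(t_0/N)|^2/2+o(1)$. So $A$ is bounded below, uniformly over these blocks.

By Lemma 5, $|\sin(n\theta/2)|\ge N^{-o(1)}$ for each fixed $n\ge1$. This has two consequences.

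First, by (3), the error cannot change the pattern at $t$ unless $\theta t+\phi$ is within $\tau$ of a cut point.

Second, the block average of $e^{in\theta t}$ has modulus at most $1/(N_0|\sin(n\theta/2)|)$, which tends to zero. By the Erdős-Turán inequality, the phases equidistribute, uniformly in $\phi$.

The pattern frequencies on the block thus differ from $P_\theta$ by $O(\tau)+o(1)$. Let $\tau\to0$.

### A.7 Pairs

**Lemma 6.** *Let $a,b,a',b'$ be nonzero compactly supported $L^2$ functions with $a*b=a'*b'$ and $a*b'+a'*b=0$. Then $a'=\pm ia$.*

*Proof.* The transforms are entire, and $\hat a'/\hat a=\hat b/\hat b'=-\hat b'/\hat b$. Hence $(\hat a'/\hat a)^2=-1$. ∎

The vector $\chi'=(T-T^T)\psi_j$ is orthogonal to $\psi_j$. By Lemma 5 and Step 1 of Lemma 4,

$$\|\chi'\|^2=4\int\sin^2\xi\,\mu(\xi)\,d\xi-O(N^{-2c_0})\ge N^{-o(1)}.$$

By (A3), $W$ restricted to $\psi_j^\perp$ has an eigenvalue within $\delta/8$ of $\sigma_j$. So every leading singular value has a partner at distance at most $\delta/8$.

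Suppose next that $\sigma_j-\sigma_{j+2}\le\delta/2$ along a subsequence. By (A5), the sequences $g_j,g_{j+1},g_{j+2}$ agree up to $o(\sqrt N)$ in norm, and the cross terms are $o(\sqrt N)$. Their transforms therefore agree up to $o(1)$ in $L^1$ on each arc of length $O(1/N)$. So their frequencies $\theta_0$ differ by $O(1/N)$, and we may use a common one.

The three limits $(a_k,b_k)$ then satisfy Lemma 6 pairwise. The relations $a_2=\pm ia_1$ and $a_3=\pm ia_1$ give $a_3=\pm a_2$, contradicting $a_3=\pm ia_2$. Hence $\sigma_j-\sigma_{j+2}>\delta/2$.

It follows by induction that $\sigma_j-\sigma_{j+1}\le\delta/8$ for each odd $j$. For such $j$, (A5) shows that A.6 applies to $g'=\frac12\big(g_j+\frac{\sigma_{j+1}}{\sigma_j}g_{j+1}\big)$. This proves Theorem 1(c). ∎

## Appendix B. Proof of Theorem 2

By transposition, assume $\gamma\le\beta:=1-\gamma$. By self-similarity, we may take $x_t=B(t/N)$ for a single fBm $B$ on $[0,1]$. Fix $0<\alpha<h$. Almost surely, $B$ lies in the separable Banach space $\mathbb B$ obtained by closing the polynomials that vanish at zero in the Hölder space $C^\alpha[0,1]$.

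For $B\in\mathbb B$, let $(s_j,a_j,b_j)$ be the singular triples of the operator with kernel $B(s+t)$ on $[0,\gamma]\times[0,\beta]$. Put $r=\max J$, and let $U\subset\mathbb B$ be the open set where $s_1>\dots>s_{r+1}$. On $U$, define

$$\Gamma=\sum_{j\in J}s_j\,a_j*b_j,\qquad w(t)=\min(t,\gamma,1-t),\qquad Y=\Gamma/w.$$

We use $W$ and $\psi_j$ for the symmetric dilation of this operator and its eigenvectors.

### B.1 Simple singular values

Values of fBm at distinct positive times have a joint density. So determinants $\det B(t_i+t'_k)$ of every size, formed with distinct sums, are almost surely nonzero. Hence all $s_j$ are positive.

The argument for (A4) applies with $\operatorname{Var}\langle B,g\rangle$ in place of $\|g\|^2$, and with no comparison error. It gives $\Pr(\mathcal E)\le C\delta/\rho^2$ for all $\delta,\rho>0$. This variance is positive for every nonzero continuous $g$. Thus the maximizing $g^*$ is almost surely unique.

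If $s_j=s_{j+1}$, the replacements used for (A5) show that $a_j,b_j,a_{j+1},b_{j+1}$ satisfy the hypotheses of Lemma 6. This is impossible for real functions. So $B\in U$ almost surely.

### B.2 Convergence of the derivative

Shifting by half a period shows that the transform of $B1_{[0,1]}$ is at most $C(1+|\lambda|)^{-\alpha}$. The singular vector equation then gives

$$s_j|\hat a_j(\lambda)|\le C\int\frac{|\hat b_j(-\lambda')|\,d\lambda'}{(1+|\lambda'|)^{\alpha}(1+|\lambda-\lambda'|)},$$

and likewise with $a_j$ and $b_j$ exchanged. Both transforms are bounded. Each application improves the decay exponent by $\alpha/2$, as long as the result stays below one. After finitely many steps,

$$|\hat a_j(\lambda)|+|\hat b_j(\lambda)|\le C(1+|\lambda|)^{-7/8}.\tag{B1}$$

The constant depends only on $\|B\|_{C^\alpha}$ and a lower bound for $s_j$.

The rescaled trajectory matrices converge to the integral operator in Hilbert-Schmidt norm. Hence $\sigma_j/N\to s_j$, and the rescaled singular vectors converge in $L^2$ up to a common sign. This proves the statements about the variance share.

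The proof of (B1) applies on the circle, with the Dirichlet kernel. It gives the same bound for $N^{-1/2}\hat u_j(\lambda/N)$ and $N^{-1/2}\hat v_j(\lambda/N)$ on $|\lambda|\le\pi N$, uniformly in $N$. So the rescaled transform of $N(g_{j,t+1}-g_{j,t})$ converges pointwise and is dominated by $C(1+|\lambda|)^{-3/4}\in L^2$. By Plancherel's theorem, these differences converge in $L^2$, as step functions, to $(a_j*b_j)'$.

By (1), $N(y^J_{t+1}-y^J_t)$ converges in measure to $Y'$, and so do its shifts by at most $D$ steps. In the original scale of $x$, the increments are thus $O_P(N^{h-1})$ at most times.

If $Y'\ne0$ almost everywhere, all but $o(N)$ windows are monotone, and the increasing pattern has limiting frequency $|\{Y'>0\}|$. It remains to prove that $Z(B):=|\{Y'=0\}|$ vanishes almost surely.

### B.3 The limiting trend is almost nowhere flat

*Step 1: paths with $Z=0$ are dense in $U$.* Let $I$ be one of the nonempty intervals $(0,\gamma)$, $(\gamma,\beta)$, $(\beta,1)$. Suppose $Y$ were constant on $I$ for all paths in an open subset of $U$.

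The derivative of $\Psi=\frac12\sum_Js_j^2$ in a direction $q$ is $\int q\Gamma$. So $\Psi$ is locally constant along every $q\in C_c^\infty(I)$ with $\int qw=0$. Let $W_q$ be the dilation for the kernel $q(s+t)$. Impose the finitely many further conditions $\langle\psi_k,W_q\psi_j\rangle=0$ for $j,k\le r$. Second-order perturbation theory [16] gives

$$0=\Psi''=2\sum_{j\in J}s_j\big\langle W_q\psi_j,(s_j-W)^{-1}W_q\psi_j\big\rangle.$$

Each resolvent here acts on the orthogonal complement of $\psi_1,\dots,\psi_r$, where it is positive definite. Hence $W_q\psi_j=0$ for $j\in J$.

The translates $a_j(\cdot-t)$, $0\le t\le\beta$, therefore annihilate a subspace of $C_c^\infty(I)$ of finite codimension. So their restrictions to $I$ span a finite-dimensional space. However, infinitely many of them have distinct left endpoints of support inside $I$, or distinct right endpoints when $I=(\beta,1)$. Such translates are linearly independent on $I$, a contradiction.

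Constancy of $Y$ on $I$ thus defines a relatively closed, nowhere dense subset of $U$. Polynomial paths outside these three sets are dense. For a polynomial path, $a_j$ and $b_j$ are polynomials and $Y$ is rational on each $I$. So these paths have $Z=0$.

*Step 2: behaviour along lines.* By (B1), the function $Q_B=\Gamma'w-\Gamma w'\in L^2$ depends continuously on $B\in U$. Since $Z$ is the measure of its zero set, $Z$ is upper semicontinuous.

Along a segment $B+\varepsilon q$ in $U$, the simple eigenvalues and eigenvectors extend holomorphically in $\varepsilon$ [16]. They satisfy the same equations, so (B1) holds locally uniformly. Therefore $Q_{B+\varepsilon q}$ is analytic with values in $L^2$.

Its local power series converge absolutely for almost every $t$. For such $t$, the value at $t$ either vanishes along the whole segment or has countably many zeros. By Fubini's theorem, $Z$ equals its minimum over the segment at almost every point of the segment.

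*Step 3: conclusion.* Fix an open ball $U_0\subset U$ and $\tau>0$. For a polynomial $q$ with rational coefficients and $q(0)=0$, put

$$\mathcal N_q=\{B\in U_0:\ B+q\in U_0,\ Z(B+q)<\tau\le Z(B)\}.$$

By Step 1 and upper semicontinuity, these countably many sets cover $\{B\in U_0:Z(B)\ge\tau\}$. By Step 2, $\mathcal N_q$ meets every line parallel to $q$ in a Lebesgue null set.

The polynomial $q$ lies in the Cameron-Martin space of fBm. Indeed, it has a smooth compactly supported extension, and for this extension $\int|\lambda|^{2h+1}|\hat q|^2<\infty$. The conditional laws on the lines parallel to $q$ are therefore nondegenerate Gaussians, and $\Pr(\mathcal N_q)=0$.

Countably many balls cover $U$, and $\tau$ is arbitrary. Hence $Z=0$ almost surely. ∎
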